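# Limits of constructive discrepancy minimization for convex sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theorems of Spencer, Gluskin and Banaszczyk, and recently the Komlós bound, were first proved non-constructively and later matched by polynomial time algorithms. All of these bounds are hereditary. This suggests that a single algorithm might color any family of vectors within a constant factor of its hereditary discrepancy. Rothvoss' algorithm for convex sets achieves a factor of $O(\log n)$ in every norm.

We show that a loss polynomial in $\log n$ is unavoidable if the Learning With Errors problem is nearly exponentially hard. Under this assumption, no polynomial time algorithm colors $n$ vectors within a factor $(\log n)^{1/2-\varepsilon}$ of their hereditary discrepancy, even in the $\ell_1$-norm. For $\ell_p$ with $1\le p<2$, the factor is $(\log n)^{1/p-1/2-\varepsilon}$.

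The main step is unconditional: for a certain random matrix, *every* subset of the columns has a coloring that avoids the loss of iterated partial coloring.

## 1 Introduction

Let $A$ be a matrix with columns $A_1,\dots,A_n$, and let $K$ be a symmetric convex body with norm $\|\cdot\|_K$. A *coloring* $x\in\{\pm1\}^n$ has *discrepancy* $\|Ax\|_K$. General upper bounds on discrepancy usually remain valid when columns are deleted, so they bound the *hereditary discrepancy*
$$\operatorname{herdisc}_K(A):=\max_{S\subseteq[n]}\ \min_{x\in\{\pm1\}^S}\Big\|\sum_{i\in S}x_iA_i\Big\|_K .$$
For the $\ell_p$-norm we write $\operatorname{herdisc}_p$.

The principal existence theorems of the area have been made constructive one at a time. Bansal [4] and Lovett and Meka [19] did this for Spencer's theorem [23]. Rothvoss [22] did it for the partial coloring theorem of Gluskin and Giannopoulos [13, 12], which applies to any symmetric convex set of large Gaussian measure. The Gram–Schmidt walk [5] matches Banaszczyk's theorem [3]. The proof of the Komlós conjecture by Guo, Fang and Lu [14] was quickly followed by an algorithm [15].

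Could all such results follow from one theorem? An algorithm with discrepancy $O(\operatorname{herdisc}_K(A))$ would make every hereditary bound constructive, however that bound was proved. Dadush, Nikolov, Talwar and Tomczak-Jaegermann showed that iterating a variant of Rothvoss' algorithm comes close.

**Theorem 1** ([10], based on [22]). *There is a randomized polynomial time algorithm that, given an $n\times n$ matrix $A$ and oracle access to $K$, finds a coloring of discrepancy $O(\log n)\cdot\operatorname{herdisc}_K(A)$.*

The factor $\log n$ is the number of partial coloring rounds. We ask whether a different algorithm could remove it.

### 1.1 Related work

For the $\ell_\infty$-norm, a guarantee of this type is due to Bansal [4]. Charikar, Newman and Nikolov [9] proved that it is NP-hard to distinguish discrepancy $0$ from discrepancy $\Omega(\sqrt n)$. Their reduction does not make the *hereditary* discrepancy small, so it does not answer our question. The value of $\operatorname{herdisc}_\infty$ is NP-hard to approximate within any factor below $2$ [2], and it can be approximated within polylogarithmic factors [20]. We know of no earlier super-constant hardness result for finding colorings relative to the hereditary discrepancy.

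Lattice problems have been connected to discrepancy before. Hoberg, Ramadas, Rothvoss and Yang [16] relate number balancing to Minkowski's theorem. Vafa and Vaikuntanathan [24] derive the hardness of random number partitioning and of the symmetric perceptron from lattice assumptions; see also [11] for lower bounds against stable algorithms. In these problems, the discrepancy that is hard to reach is far *below* the hereditary discrepancy.

Our proof uses several known techniques. Fourier analysis has been used to find very good colorings by Kuperberg, Lovett and Peled [18] and by Hoberg and Rothvoss [17]. Our rounding follows the linear algebra method of Beck and Fiala [6]. The bit decomposition in Lemma 4 is the one used in [7], and the last step of our reduction is a form of the dual attack on small secrets (see for example [1]).

### 1.2 Our contribution

The hardness assumption in our main result is stated in Section 2.

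**Theorem 2.** *Assume that Learning With Errors is nearly exponentially hard, and fix $1\le p<2$ and $\varepsilon>0$. Then there is no randomized polynomial time algorithm that, for every $A\in\mathbb Q^{n\times n}$, finds with probability at least $2/3$ a coloring $x$ with*
$$\|Ax\|_p\le O\big((\log n)^{1/p-1/2-\varepsilon}\big)\cdot\operatorname{herdisc}_p(A).$$

In particular, the exponent of $\log n$ in Theorem 1 cannot be lowered below $1/2$.

The hard instances are easy to describe. Let $m$ be large, and take integers
$$1\le k\le m/\log^2m,\qquad m\le M\le m^{O(1)},\qquad b:=M^{600},\qquad n:=b^k .$$

> **Instance.**
> 1. Identify $[n]$ with the leaves of a complete $b$-ary tree of depth $k$. A *node* $v$ always means an internal node. It has depth $|v|\in\{0,\dots,k-1\}$, and we identify it with the set of leaves below it.
> 2. For each leaf $i$ and each $0\le j<k$, draw independent uniform vectors $y_{ij}\in[-\frac12,\frac12)^m$ and $z_{ij}\in\{0,1\}^M$.
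> 3. For each node put $Y_v(x):=\sum_{i\in v}x_iy_{i,|v|}$ and $Z_v(x):=\sum_{i\in v}x_iz_{i,|v|}$.
> 4. Let $A$ be the matrix of the map $x\mapsto\big(b^{-|v|/p}\,(Y_v(x),\,M^{-18}Z_v(x))\big)_v$.

There are fewer than $n$ rows, and we pad $A$ with zero rows to make it square. The weights satisfy
$$\sum_vb^{-|v|}=k.\tag{1}$$
Our technical result needs no complexity assumption.

**Theorem 3.** *With probability $1-o(1)$, one has $\operatorname{herdisc}_p(A)=O(m^{1/p+1/2})$.*

This is the cost of balancing a single level of the tree by standard methods, although there are $k$ levels. The intuition is that a node with very many columns has colorings of tiny discrepancy, while a node with no columns has discrepancy zero. For a typical subset, only $O(1)$ levels lie between these two regimes. The difficulty is to handle all subsets. For example, an adversary may keep only columns that lie close to a hyperplane or to a lattice.

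By (1), a coloring that comes close to the bound of Theorem 3 must be exceptionally good at some node. We will show that finding such a coloring breaks Learning With Errors.

## 2 Preliminaries

We write $\|\cdot\|$ for the Euclidean norm and $\mathbb T:=\mathbb R/\mathbb Z$, with representatives in $[-\frac12,\frac12)$. All estimates are for sufficiently large $m$. As usual, real numbers in the reductions are handled to sufficient finite precision.

In the problem $\mathrm{LWE}(d,q)$ there is a uniform secret $s\in\{0,1\}^d$. A sample is a pair $(a,\beta)$, where $a\in\{0,\dots,q-1\}^d$ is uniform and
$$\beta=\langle a,s\rangle/q+e \bmod 1,\qquad e\sim N(0,1/q).$$
An algorithm may request independent samples. It has to distinguish them from samples in which $\beta\in\mathbb T$ is uniform and independent of $a$.

**Assumption** (nearly exponential hardness). *For every $\gamma\in(0,1)$ there is a $\delta\in(0,1)$ such that the following holds with $q=2^{\lceil d^\delta\rceil}$. Every algorithm with running time $2^{d^{1-\gamma}}$ has advantage at most $2^{-d^{1-\gamma}}$ on $\mathrm{LWE}(d,q)$, for all large $d$.*

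Binary secrets in dimension $d$ are as hard as uniform secrets in dimension about $d/\log q$ [8]. The latter problem is quantumly as hard as worst-case lattice problems with approximation factor $2^{O(d^\delta)}$ [21]. The best known algorithms for all of these problems take time $2^{d^{1-O(\delta)}}$.

We will need LWE samples with binary coefficient vectors.

**Lemma 4.** *Let $q$ be a power of two, let $M=d\log_2q$, and let $U\in\mathbb T^{m\times M}$ be uniform. Consider samples $(z,\,Uz+e \bmod 1)$ with uniform $z\in\{0,1\}^M$ and $e\sim N(0,1/q)^m$. An algorithm that distinguishes them from uniform pairs with advantage $\eta$ yields one for $\mathrm{LWE}(d,q)$ with advantage $\eta/m$ and polynomial overhead.*

*Proof.* By a hybrid argument over the rows of $U$, it suffices to treat $m=1$. Given $(a,\beta)$, let $z$ list the binary digits of $a$. Then $\langle a,s\rangle/q=\langle u_s,z\rangle$ for a vector $u_s$ that depends only on $s$. Draw one uniform $u'\in\mathbb T^M$, and turn each sample into $(z,\beta+\langle u',z\rangle)$. This produces the stated distribution with $U=u_s+u'$, and it maps uniform samples to uniform samples. ∎

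We also use a standard fact about basic solutions.

**Lemma 5.** *Suppose that a point of a product of polytopes $P_1\times\dots\times P_t$ satisfies $E$ linear equations, and fix a linear cost function. Then there is a point of the product that satisfies the same equations, has no larger cost, and whose $s$-th component is a vertex of $P_s$ for all but at most $E$ indices $s$.*

*Proof.* Take an optimal vertex of the feasible region. Each component that is not a vertex of its polytope can move both ways along some direction. With $E+1$ such components, a nontrivial combination of their directions would preserve the equations. This is impossible at a vertex. ∎

## 3 Proof of the main theorem

We derive Theorem 2 from Theorem 3, which is proved in Section 4. Suppose that an algorithm as in Theorem 2 exists. We may assume $\varepsilon<\min\{\frac1{10},\frac1p-\frac12\}$.

Let $\delta_1$ be given by the assumption for $\gamma=1/2$, and set
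$$d_1:=\lceil m^{2/\delta_1}\rceil,\quad q_1:=2^{\lceil d_1^{\delta_1}\rceil},\quad M:=d_1\log_2q_1,\quad k:=\lfloor m^{1-\varepsilon}\rfloor,\quad L:=m^{1-\varepsilon/3}.$$
Then $\log n=O(k\log m)$, so $\operatorname{poly}(n)=2^{O(m^{1-\varepsilon}\log m)}$.

**Lemma 6.** *Given a uniform $U\in\mathbb T^{m\times M}$, one can find in time $\operatorname{poly}(n)$, with probability at least $1/2$, a vector $\zeta\in\mathbb Z^M\setminus\{0\}$ with $\|\zeta\|_1\le M^{20}$ and $\|U\zeta \bmod 1\|_1\le L+1$.*

*Proof.* First consider the truly random instance of Section 1.2. Round its entries to multiples of $n^{-2}$, which changes the discrepancy of any coloring of any subset by at most $1$. Run the algorithm to obtain $x$. By Theorem 3 and (1), with probability at least $2/3-o(1)$ some node $v$ satisfies
$$\big\|(Y_v(x),M^{-18}Z_v(x))\big\|_p\le O\Big((k\log m)^{\frac1p-\frac12-\varepsilon}\,m^{\frac1p+\frac12}\,k^{-\frac1p}\Big)\le m^{\frac1p-\frac\varepsilon3}.$$
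Here we used $m^{1/2}k^{-1/2-\varepsilon}=O(m^{-\varepsilon/2+\varepsilon^2})$.

The vector $Z_v(x)\bmod 2$ does not depend on the coloring. It vanishes for some node with probability at most $n2^{-M}=o(1)$. Hence with probability at least $2/3-o(1)$ we find $x$ and $v$ with
$$Z_v(x)\ne0,\qquad\|Z_v(x)\|_1\le M^{20},\qquad\|Y_v(x)\|_1\le L.\tag{2}$$

Now run the same procedure with $y_{ij}:=Uz_{ij}+e_{ij}\bmod 1$, where $e_{ij}\sim N(0,1/q_1)^m$. Running the procedure and checking (2) take time $2^{o(m)}\le2^{\sqrt{d_1}}$. By Lemma 4 and the assumption, the success probability changes by at most $m2^{-\sqrt{d_1}}=o(1)$.

Since $q_1\ge2^{m^2}$, we have $\sum_{i,j}\|e_{ij}\|_1\le1$ with probability $1-o(1)$. We return $\zeta:=Z_v(x)$. It satisfies $U\zeta\equiv Y_v(x)-\sum_{i\in v}x_ie_{i,|v|}\pmod 1$, which gives the claim. ∎

The rows $Z_v$ are what keeps $\zeta$ polynomial in $m$, even though it may be a sum of $n$ vectors. This allows us to combine LWE samples without letting the noise grow.

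*Proof of Theorem 2.* Let $\delta$ be given by the assumption for $\gamma=\varepsilon/4$, and let $q=2^{\lceil m^\delta\rceil}$. We attack $\mathrm{LWE}(m,q)$.

Take $M$ samples $(a_t,\beta_t)$. Let $U$ have columns $(a_t+\omega_t)/q$, with independent uniform $\omega_t\in[0,1)^m$. Then $U$ is uniform. Apply Lemma 6 to obtain $\zeta$, and put
$$y:=\sum_t\zeta_ta_t/q \bmod 1.$$
On success, $\|y\|_1\le L+1+mM^{20}/q\le2L$. Repeat this with fresh samples $(a_t',\beta'_t)$ to obtain $\zeta'$ and $y'$.

Round the entries of $y$ to the nearest multiple of $1/8$. At most $32L$ entries remain nonzero, so there are at most $(9m)^{32L}$ possible results. By Cauchy–Schwarz, with probability at least $\frac14(9m)^{-32L}$ both runs succeed and $y,y'$ have the same rounding. In that case $\Delta:=y-y'$ satisfies $\|\Delta\|_\infty\le\frac18$ and $\|\Delta\|_1\le4L$. We then compute
$$\theta:=\sum_t\zeta_t\beta_t-\sum_t\zeta_t'\beta_t'-\frac12\sum_{c=1}^m\Delta_c$$
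and accept with probability $\frac12(1+\cos2\pi\theta)$. In all other cases we accept with probability $\frac12$.

The vectors $\zeta,\zeta'$ were computed without using the $\beta$'s. For uniform samples, $\theta$ is therefore uniform modulo $1$, because $\zeta\neq0$. So we accept with probability exactly $\frac12$.

For LWE samples, $\theta\equiv\sum_c\Delta_c(s_c-\frac12)+e \pmod 1$. Conditionally on $\zeta,\zeta',\Delta$, the secret $s$ is uniform and $e$ is an independent Gaussian of variance at most $2M^{40}/q=o(1)$. Thus
$$\mathbb E[\cos2\pi\theta\mid\zeta,\zeta',\Delta]=(1-o(1))\prod_c\cos(\pi\Delta_c)\ge\tfrac12e^{-4L},$$
since $\cos\pi t\ge e^{-|t|}$ for $|t|\le\frac18$. The advantage is at least $2^{-O(L\log m)}>2^{-m^{1-\varepsilon/4}}$, and the running time is below $2^{m^{1-\varepsilon/4}}$. This contradicts the assumption. ∎

## 4 Coloring every subset

We now prove Theorem 3. The vectors $z_{ij}$ may be fixed arbitrarily, as we only use the randomness of the $y_{ij}$. Let
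$$a_i:=(y_{ij},z_{ij})_{0\le j<k}\in\mathbb R^D,\qquad D:=k(m+M)\le M^2.$$
For $w\in\mathbb R^D$, let $w^{(j)}\in\mathbb R^m$ be the block in the position of $y_{ij}$, and let $w^{(-j)}$ consist of all other coordinates. Note that $\|a_i\|\le M$ and $n\le e^M$.

The proof has three steps. A large set of columns satisfies few approximate linear relations modulo $1$. In all directions not affected by these relations, signed sums of the columns give very fine control. Finally, an iterated rounding pays only for the remaining directions.

### 4.1 Few relations

Let $G$ be a set of $T=b^J$ leaves, where $J\ge1$ is an integer. Call $w\in\mathbb R^D$ a *$j$-relation of $G$* if $\|w^{(j)}\|\le M^{22}$, $\|w^{(-j)}\|\le M^5$, and
$$\operatorname{dist}(\langle w,a_i\rangle,\mathbb Z)\le T^{-1/4}\quad\text{for all but at most }\frac{T}{2M^2}\text{ indices }i\in G.$$
The $j$-relations form a compact set. Choose $r\ge0$ and $j$-relations $w_1,\dots,w_r$ that maximize $M^{-10r}$ times the $r$-dimensional volume spanned by $w_1^{(j)},\dots,w_r^{(j)}$. The empty tuple has value $1$. Let $W(G,j)\subseteq\mathbb R^m$ be the span of these $r$ blocks. Maximality gives two properties:

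- (i) For every $j$-relation $w$, the block $w^{(j)}$ is within distance $M^{10}$ of $W(G,j)$.
- (ii) Each $w_s^{(j)}$ has distance at least $M^{10}$ from the span of the other chosen blocks.

**Lemma 7.** *With probability $1-o(1)$, for all $J\geq 1$ and all sets $G$ of $b^J$ leaves,*
$$\sum_{j=0}^{k-1}\dim W(G,j)\le\frac{10k}J.$$

*Proof.* Suppose that the sum equals $R>10k/J$. We have $R\le km\le M^2$. Collect the $R$ chosen relations over all $j$, and round their entries to multiples of $1/T$. Let $B$ be the $R\times km$ matrix of their $y$-coordinates.

Consider $\lambda^TB$ for $\lambda\in\mathbb R^R$. By (ii), the distinguished blocks before rounding contribute a vector of norm at least $M^{10}\|\lambda\|_\infty$. The other blocks and the rounding errors contribute at most $2M^7\|\lambda\|_\infty$. Hence all singular values of $B$ are at least $1$. Moreover, at least $T/2$ leaves $i$ are *captured*, meaning that all $R$ rounded vectors have inner product with $a_i$ within $2T^{-1/4}$ of an integer.

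There are at most $T^{2RD}$ rounded tuples. Fix one for which the singular values of $B$ are at least $1$. By the Cauchy–Binet formula, some $R\times R$ minor of $B$ has absolute value at least $(km)^{-R/2}\ge M^{-R}$. So for a fixed leaf, the vector of the $R$ inner products has density at most $M^R$. It also lies in $[-M^{24},M^{24}]^R$. The leaf is therefore captured with probability at most
$$(M^{26}T^{-1/4})^R\le T^{-R/5},$$
independently of the other leaves. Since $n=T^{k/J}\le T^{R/10}$, the probability that some such tuple captures at least $T/2$ leaves is at most
$$T^{2RD}\,(nT^{-R/5})^{T/2}\le T^{2RD-RT/20}\le T^{-R}.$$
The sum of these bounds over $R\ge1$ and $J\ge1$ is $o(1)$. ∎

From now on we assume the conclusion of Lemma 7. No further property of the input is needed.

### 4.2 Correctors

Put $\tau:=\frac16M^{-10}$ and $\rho:=M^{-17}$. A *corrector at depth $j$ with target $t\in\mathbb R^m$* is a vector $u\in\{-1,0,1\}^n$ such that $X:=\sum_iu_ia_i$ satisfies
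$$\|X^{(j)}-t\|\le\rho\qquad\text{and}\qquad\|X^{(-j)}\|\le1.$$

**Lemma 8.** *Let $|G|=T=b^J$. For any list of at most $M^{15}$ targets in $W(G,j)^\perp$ of norm at most $\tau$, there are correctors at depth $j$ with these targets whose supports are disjoint subsets of $G$.*

*Proof.* Let $\lambda:=M^{-18}$. We construct the correctors one at a time, each with support of size at most $2\lambda T$. The set $G'$ of unused leaves then always satisfies $|G\setminus G'|\le T/(4M^2)$.

For $i\in G'$, let the $u_i$ be independent, equal to each of $\pm1$ with probability $\lambda/2$ and to $0$ otherwise. Let $X=\sum_{i\in G'}u_ia_i$ and
$$F(t):=\mathbb E\exp\Big(-M^4\big(\rho^{-2}\|X^{(j)}-t\|^2+\|X^{(-j)}\|^2\big)\Big).$$
Outcomes that are not correctors contribute at most $e^{-M^4}$ to $F(t)$. By the Chernoff bound, the same holds for outcomes with support larger than $2\lambda T$. It therefore suffices to prove $F(t)>2e^{-M^4}$.

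Let $g\in\mathbb R^D$ have independent centered Gaussian entries of variance $M^4/(2\pi^2)$. Obtain $w$ from $g$ by dividing the block $g^{(j)}$ by $\rho$. The formula for the Gaussian characteristic function gives
$$F(t)=\mathbb E_w\big[\psi(w)\cos(2\pi\langle w^{(j)},t\rangle)\big],\qquad\psi(w):=\prod_{i\in G'}\big(1-\lambda+\lambda\cos2\pi\langle w,a_i\rangle\big).$$
We have $0\le\psi(w)\le\exp\big(-8\lambda\sum_{i\in G'}\operatorname{dist}(\langle w,a_i\rangle,\mathbb Z)^2\big)$.

First we bound $F(0)$ from below. If $\|g\|_\infty\le1/T$, then $|\langle w,a_i\rangle|\le M^{19}/T$ for all $i$, and so $\psi(w)\ge\frac12$. This event has probability at least $T^{-2D}\ge e^{-2M^3}$. Hence $F(0)\ge\frac12e^{-2M^3}$.

Next suppose that $w$ is not a $j$-relation of $G$. One possibility is $\|g\|>M^5$, which has probability at most $e^{-M^4}$. Otherwise at least $T/(4M^2)$ indices of $G'$ have $\operatorname{dist}(\langle w,a_i\rangle,\mathbb Z)>T^{-1/4}$. In that case $\psi(w)\le\exp(-2M^{-20}\sqrt T)\le e^{-M^4}$. So the vectors that are not $j$-relations contribute at most $2e^{-M^4}$ to $\mathbb E\,\psi(w)$.

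Finally, if $w$ is a $j$-relation, then (i) gives $|\langle w^{(j)},t\rangle|\le M^{10}\tau=\frac16$, so the cosine is at least $\frac12$. Altogether,
$$F(t)\ge\tfrac12F(0)-3e^{-M^4}>2e^{-M^4}.\qquad∎$$

Now fix the subset $S\subseteq[n]$ to be colored. We assign correctors and a subspace $W_v\subseteq\mathbb R^m$ to the nodes, working from the root downwards. Let $S_v$ be $S\cap v$ with the supports of all correctors of proper ancestors of $v$ removed. These sets decrease along every path.

- If $S_v=\emptyset$, set $W_v:=\{0\}$. The node gets no correctors.
- If $0<|S_v|<b^4$, set $W_v:=\mathbb R^m$. The node gets no correctors.
- Otherwise $b^{4J}\le|S_v|<b^{8J}$ for a unique $J\in\{1,2,4,\dots\}$, which we call the *class* of $v$. Consider the sets $G\subseteq S_v$ of size $b^J$ that lie in a single node of depth $|v|+3J$. Such sets exist by the pigeonhole principle. Let $G_v$ minimize $\dim W(G,|v|)$ among them, and set $W_v:=W(G_v,|v|)$. Fix an orthonormal basis of $W_v^\perp$. For each basis vector $f$, give $v$ exactly $\nu:=M^{14}$ correctors with target $\tau f$, supported in $G_v$, using Lemma 8.

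All correctors have disjoint supports. Write $r_v:=\dim W_v$.

**Lemma 9.** $\ \sum_vb^{-|v|}\,r_v^{p/2}=O(m^{p/2})$.

*Proof.* The left side is the expectation of $\sum r_v^{p/2}$ along a uniformly random path from the root. If $|S_v|<b^h$, then the node $t$ steps below $v$ on the path has a nonempty set with probability at most $\min\{1,b^{h-t}\}$. So the expected number of nodes with $0<|S_v|<b^4$ is at most $6$, and they contribute at most $6m^{p/2}$. In the same way, the number $N_J$ of class $J$ nodes on the path has expectation at most $10J$.

Let $G$ be the set chosen by the last class $J$ node on the path. Then $G$ is also a candidate for every other class $J$ node $v$ on the path, so $r_v\le\dim W(G,|v|)$. By Lemma 7, the values $r_v$ of these nodes sum to at most $10k/J$. By the inequalities of Hölder and Jensen, their expected contribution is at most
$$\mathbb E\big[N_J^{1-p/2}\big]\,(10k/J)^{p/2}\le10\,J^{1-p}k^{p/2}\le10\,k^{p/2}.$$
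There are at most $\log_2k$ classes, and $k\le m/\log^2m$. The claim follows. ∎

### 4.3 Rounding

We introduce one variable for each corrector. It multiplies the signs on the support of that corrector. We also introduce one variable for each leaf of $S$ that lies in no corrector. A $\pm1$ assignment to the variables gives a coloring of $S$.

A leaf variable *acts* on all nodes above the leaf. A corrector of $v$ *acts* on $v$ and on the ancestors of $v$. Let $Y_v'$ and $Z_v'$ be the parts of $Y_v$ and $Z_v$ that come from variables acting on $v$. Thus, for now, we ignore the effect of a corrector on nodes strictly below its owner. Each variable has a coefficient vector of norm at most $\sqrt m$ in $Y'_v$ and at most $\sqrt M$ in $Z'_v$.

**Lemma 10.** *There is a $\pm1$ assignment with $\|Z_v'\|\le M^{16}$ for all $v$ and $\sum_vb^{-|v|}\|Y_v'\|^p=O(m^p)$.*

*Proof.* We keep all variables in $[-1,1]$, start at $0$, and process the depths $j=k-1,\dots,0$. Before stage $j$, every node $v$ of depth at most $j$ has $Y_v'=0$ and $Z'_v=0$, and its own correctors have value $0$. A variable that equals $\pm1$ at the start of a stage is never changed again. During stage $j$ we preserve the equations $Y'_u=0$, $Z'_u=0$ for all $|u|<j$. There are $E\le4Mb^{j-1}$ such equations. Nodes with $S_v=\emptyset$ have no acting variables and are skipped.

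*Step (a).* For each node $v$ of depth $j$, consider the fractional variables acting on $v$, other than its own correctors. Their total contribution to $v$ and its ancestors is described by at most $D$ numbers. Keep these numbers fixed and move to a basic solution. At most $D$ of the variables remain fractional, and we call them *loose*.

Among the variables acting on $v$, only the loose ones and the correctors of $v$ can change from now on. Therefore, at all later times,
$$\|Y'_v\|,\ \|Z'_v\|\le2(D+M^{15})\sqrt M\le M^{16}.\tag{3}$$

*Step (b).* Let $\widehat Y_v$ be $Y_v'$ without the correctors of $v$. It is an affine function of the loose variables. It currently vanishes, and its norm is at most $2D\sqrt m\le M^3\le\nu\tau$ for all values of the loose variables.

We tie the correctors of $v$ to the loose variables: each corrector with target $\tau f$ gets the value
$$-\langle\widehat Y_v,f\rangle/(\nu\tau)\in[-1,1].\tag{4}$$
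Let $\Pi_v$ be the orthogonal projection onto $W_v$. Under rule (4), $Y_v'$ is within distance $M^{15}\rho=M^{-2}$ of $\Pi_v\widehat Y_v$.

Let $P_v$ be the polytope of values of the loose variables for which $\Pi_v\widehat Y_v=0$. A vertex of $P_v$ has at most $r_v$ fractional entries. Since (4) is affine, Lemma 5 lets us preserve the $E$ equations and move to a vertex of $P_v$ for all but $E$ nodes of depth $j$. Call the nodes where this happens *regular*.

*Step (c).* For a regular node $v$, consider the following random signing.

1. Round its at most $r_v$ fractional loose variables independently and without bias.
2. Update its correctors by (4).
3. For each $f$, round the $\nu$ equal corrector values without bias, so that their sum changes by at most $2$. To do so, round the desired number of plus signs without bias and place them uniformly at random.

The mean of this signing is the current point, and $\mathbb E\|\Pi_v\widehat Y_v\|^2\le r_vm$. Moreover, $\|Y'_v-\Pi_v\widehat Y_v\|\le M^{-2}+2\tau\sqrt m\le1/M$. Hence
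$$\mathbb E\|Y_v'\|^p\le2(r_vm)^{p/2}+2/M.$$

Apply Lemma 5 once more. This time the polytope of a regular node is the simplex of distributions over the outcomes of its random signing. The $E$ equations are imposed on the means, and the cost is the sum of $\mathbb E\|Y_v'\|^p$ over the regular nodes. We obtain distributions of no larger cost, all but $E$ of which are deterministic. Set the variables to their means. This ends stage $j$.

A node with a deterministic outcome is finished, because all variables acting on it are $\pm1$. For the at most $2E$ other nodes of depth $j$ we use (3). At the end of the process we therefore have
$$b^{-j}\sum_{|v|=j}\|Y_v'\|^p\le2b^{-j}\sum_{|v|=j}(r_vm)^{p/2}+\frac2M+\frac{8M^{33}}b.$$
In stage $0$ we have $E=0$, so the root is finished and all variables are $\pm1$. Summing over $j$ and using Lemma 9 completes the proof. ∎

*Proof of Theorem 3.* Let $x$ be the coloring of $S$ given by Lemma 10. It remains to bound the effects that we ignored.

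Let $v$ have class $J$. For a node $u$ strictly below $v$, let $c_{v,u}$ be the norm of the contribution of the correctors of $v$ to $(Y_u,Z_u)$.

At each depth $|v|+t$ with $1\le t\le3J$, a single node contains all of $G_v$. For this node $c_{v,u}\le M^{15}$, by the definition of a corrector, and for the other nodes $c_{v,u}=0$. At each larger depth, $\sum_uc_{v,u}\le|G_v|M=b^JM$. Since $1\le p\le2$,
$$\sum_ub^{-|u|}c_{v,u}^p\le b^{-|v|}\Big(\sum_{t\ge1}b^{-t}M^{30}+\sum_{t>3J}b^{-t}b^{2J}M^2\Big)\le b^{-|v|}\cdot\frac{4M^{30}}b .$$
Every node has at most $k$ ancestors. Using (1), we get
$$\sum_ub^{-|u|}\Big(\sum_vc_{v,u}\Big)^p\le\frac{4k^2M^{30}}b\le1.$$

Together with Lemma 10, this gives
$$\sum_vb^{-|v|}\|Y_v(x)\|^p=O(m^p)\qquad\text{and}\qquad\sum_vb^{-|v|}\big\|M^{-17}Z_v(x)\big\|^p=O(1).$$
Finally, $\|Y_v\|_p\le m^{1/p-1/2}\|Y_v\|$ and $\|Z_v\|_p\le M\|Z_v\|$. Hence $\|Ax\|_p=O(m^{1/p+1/2})$. The subset $S$ was arbitrary, so the theorem follows. ∎

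**Concluding remarks.** The reduction uses only the upper bound of Theorem 3, and not the exact value of the hereditary discrepancy. For $p=1$ it therefore applies to the convex set $K=\{x:\|Ax\|_1\le Cm^{3/2}\}$, for a large constant $C$. This set has a polynomial time separation oracle, and with high probability it contains a full coloring of every subset of the coordinates. Under our assumption, it is still hard to find a full coloring in $(\log n)^{1/2-\varepsilon}K$.

Our result leaves three questions open. It is conditional on a lattice assumption, and we do not know whether the problem is NP-hard. The best exponent of $\log n$ for general norms lies between $1/2$ and $1$, and we have not determined it. Finally, the proof gives nothing for $p\ge2$, so it does not decide whether Bansal's guarantee for set systems can be improved to a constant factor.
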